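\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{booktabs}
\usepackage{tikz}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lem}{Lemma}[section]
\newtheorem{clm}[lem]{Claim}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\card}[1]{\lvert #1 \rvert}
\newcommand{\val}[1]{\langle #1 \rangle}
\newcommand{\blank}{\square}

\begin{document}

\title[Extender entropies from a single seed]{Extender entropies of sofic and effective subshifts: a proof with a single seed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The extender entropy of a subshift measures how many patterns of a given size can be told apart by their completions. Callard, Paviet Salomon and Vanier proved that the extender entropies of effective $\Z^d$ subshifts ($d \geq 1$), and those of sofic $\Z^d$ subshifts ($d \geq 2$), are exactly the non-negative $\Pi_3$ real numbers.

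We give a short and self-contained proof of both statements, with one construction for all dimensions. A configuration contains at most one special symbol, and only the half-line to the right of this symbol is constrained. Soficity then comes from drawing one run of a Turing machine. In particular, the proof needs neither the simulation theorem for effective subshifts nor any hierarchical tiling.
\end{abstract}

\maketitle

\section{Introduction}

Color the cells of $\Z^d$ with the symbols of a finite alphabet, and forbid some family of finite patterns. The colorings that avoid the family form a \emph{subshift}. Three classes of subshifts are distinguished by the way they can be specified. A subshift is
\begin{enumerate}
\item \emph{of finite type} (an SFT) when the family can be chosen finite;
\item \emph{sofic} when it is the image of an SFT under a letter-to-letter map;
\item \emph{effective} when the family can be listed by an algorithm.
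\end{enumerate}
Each class is strictly contained in the next.

\subsection{Soficity and extender sets}

The \emph{extender set} of a pattern consists of all the ways of completing it into a coloring of the subshift. On $\Z$, a subshift is sofic exactly when its words have boundedly many extender sets at each length \cite{OP16}. On $\Z^d$, the cubes of side $n$ of an SFT have $2^{O(n^{d-1})}$ extender sets, and Kass and Madden used extender sets to give a criterion for non-soficity \cite{KM13}.

The bound for SFTs fails for sofic subshifts. The \emph{semi-mirror} of Destombes and Romashchenko \cite[Example~$5''$]{DR22} is a sofic $\Z^2$ subshift with $2^{\Theta(n^2)}$ extender sets. In other words, it has positive \emph{extender entropy}: this is the exponential growth rate of the number of extender sets, first defined on $\Z$ by French and Pavlov \cite{FP19}.

\subsection{Computational aspects of entropies}

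Hochman and Meyerovitch identified the topological entropies of multidimensional SFTs as the non-negative $\Pi_1$ real numbers \cite{HM10}. Callard, Paviet Salomon and Vanier \cite{CPV24,CPV25} found the counterpart for extender entropies, two levels higher in the arithmetical hierarchy.

Their proof is the only one we know of. It first builds an effective $\Z$ subshift with four layers, out of periodic encodings of two integers, Toeplitz words and free bits. It then builds a $\Z^2$ subshift with five layers, in which a lattice of markers makes one free bit periodic, and counts extender sets a second time. Soficity is deduced from the \emph{simulation theorem} \cite{Hoc09,DRS12,AS13}, which says that an effective $\Z$ subshift becomes sofic when each configuration is repeated on all the rows of $\Z^2$. That theorem rests in turn on an infinite hierarchy of computations embedded in a tiling.

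\subsection{Results}

We give an elementary proof of the two characterizations of \cite{CPV24,CPV25}.

\begin{thmA}
Let $d \geq 1$. A real number is the extender entropy of an effective $\Z^d$ subshift if and only if it belongs to $[0,+\infty) \cap \Pi_3$.
\end{thmA}

\begin{thmB}
Let $d \geq 2$. A real number is the extender entropy of a sofic $\Z^d$ subshift if and only if it belongs to $[0,+\infty) \cap \Pi_3$.
\end{thmB}

To realize $\alpha$, we choose a $\Sigma^0_2$ language $W$ that is closed under factors and has about $2^{\alpha n}$ words of length $n$. A configuration may contain one \emph{seed}, followed on its row by a run of blanks and a word of $W$. The length of the run certifies that the word is in $W$. Since the seed can be placed in front of any row of a cube, about $(2^{\alpha n})^{n^{d-1}}$ patterns can be told apart. Since there is at most one seed, one Turing machine is enough to check a configuration.

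Configurations without a seed are all allowed, so nothing has to be computed in them. This is why no hierarchy is needed. They contain many further patterns, but the rows that can never follow a seed are interchangeable, so these patterns do not affect the extender entropy.

\medskip
\begin{center}
\small
\begin{tabular}{lll}
\toprule
 & Proof of \cite{CPV24,CPV25} & This proof \\
\midrule
Subshifts & one on $\Z$, one on $\Z^2$, then lifts & one definition for all $d$ \\
Growth rate & Toeplitz words, free bits, products & $\beta$-expansions \\
Separating patterns & periodicity, marker lattices & one seed \\
Soficity & simulation theorem, auxiliary grids & five local rules \\
\bottomrule
\end{tabular}
\end{center}
\medskip

Several ingredients come from earlier work. The easy half of both theorems, membership in $\Pi_3$, is proved as in \cite{CPV24}. From the same article we take the ideas of writing an existential witness in unary and of leaving the limit configurations unconstrained. Testing only a small part of a pattern in each configuration is the idea behind the semi-mirror \cite{DR22}, and is also used in \cite{CPV24}. Starting a Turing machine from a seed goes back to Wang \cite{Wan63}. The count of $\beta$-expansions is R\'enyi's \cite{Ren57}, and $\beta$-shifts already serve as examples for extender entropy in \cite{FP19}. Our contribution is the subshift of Definition~\ref{def:shift}, which tests one whole row and for which Wang's construction suffices. Apart from textbook computability theory, everything needed for Theorems~A and~B is proved below.

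Section~\ref{sec:further} gives two further consequences of the construction. We do not revisit the results of \cite{CPV24} on minimal and block-gluing subshifts.

\section{Definitions}

\subsection{Subshifts}

A \emph{pattern} is a map from a subset of $\Z^d$, its \emph{support}, to a finite alphabet. A \emph{configuration} is a pattern of support $\Z^d$. We write $u \sqcup v$ for the union of two patterns with disjoint supports. Subshifts are assumed to be non-empty. A finite pattern is \emph{admissible} in a subshift $X$ if it is the restriction of a configuration of $X$, and $\Lang(X)$ is the set of admissible patterns.

Let $e_1,\dots,e_d$ be the standard basis of $\Z^d$, and let $K_n = \{0,\dots,n-1\}^d$ for $n \geq 1$. The lines parallel to $e_1$ cut $K_n$ into $n^{d-1}$ \emph{rows}, so a pattern of support $K_n$ is a family of $n^{d-1}$ words of length $n$.

A \emph{factor} of a word is a block of consecutive letters, possibly empty. A language $L$ is \emph{factorial} if it contains all the factors of its words, and $L(n)$ denotes its set of words of length $n$. Logarithms are in base $2$.

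\subsection{Computability notions}

A relation is $\Sigma^0_k$ (resp.\ $\Pi^0_k$) if it is obtained from a decidable one by $k$ alternating quantifiers, the first being $\exists$ (resp.\ $\forall$). These classes are closed under conjunction, disjunction and bounded quantification. A real number $\alpha$ is $\Pi_k$ if $\{q \in \Q \mid q \leq \alpha\}$ is a $\Pi^0_k$ set. See \cite{ZW01} for this hierarchy and its equivalent definitions.

If $X$ is effective, then $\Lang(X)$ is $\Pi^0_1$. Indeed, by compactness, a pattern is inadmissible if and only if all its extensions to some larger cube contain a forbidden pattern. Sofic subshifts are effective, because a pattern is inadmissible in the image of an SFT if and only if its finitely many preimages are inadmissible in the SFT.

\section{Extender sets and their growth}

\subsection{Extender entropies}

\begin{defi}[Extender sets, extender entropy]
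Let $X$ be a $\Z^d$ subshift. The \emph{extender set} of a pattern $u$ of finite support $K$ is
\[ E_X(u) = \{ y \text{ of support } \Z^d \setminus K \mid y \sqcup u \in X \}. \]
Let $E_X(n) = \{E_X(u) \mid u \in \Lang(X) \text{ of support } K_n\}$. The \emph{extender entropy} of $X$ is
\[ h_E(X) = \lim_{n \to +\infty} \frac{\log \card{E_X(n)}}{n^d}. \]
\end{defi}

\begin{clm}[\cite{FP19,CPV24}]\label{clm:inf}
This limit exists and equals $\inf_{n \geq 1} n^{-d} \log \card{E_X(n)}$.
\end{clm}

\begin{proof}
Cut $K_m$ into $\lfloor m/n \rfloor^d$ translates of $K_n$ and at most $dnm^{d-1}$ leftover cells. Suppose that two admissible patterns on $K_m$ agree on the leftover cells and have the same extender set on each small cube. Exchanging the small cubes one at a time shows that they have the same extender set. Hence, for an alphabet of size $a$,
\[ \card{E_X(m)} \leq \card{E_X(n)}^{(m/n)^d} \, a^{dnm^{d-1}}. \]
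Thus $\limsup_m m^{-d} \log \card{E_X(m)} \leq n^{-d} \log \card{E_X(n)}$ for every $n$.
\end{proof}

\subsection{The complexity of counting extender sets}

\begin{clm}[\cite{CPV24}]\label{clm:upper}
If $X$ is effective, then $h_E(X) \in [0,+\infty) \cap \Pi_3$.
\end{clm}

\begin{proof}
Let $u$ and $v$ have support $K_n$. Since $X$ is closed, $E_X(u) \not\subseteq E_X(v)$ if and only if some finite pattern $z$ supported outside $K_n$ satisfies $z \sqcup u \in \Lang(X)$ and $z \sqcup v \notin \Lang(X)$. This is a $\Sigma^0_2$ condition. So is $\card{E_X(n)} \geq k$, which asks for $k$ admissible patterns with pairwise distinct extender sets. By Claim~\ref{clm:inf}, $h_E(X)$ is finite and non-negative, and for $q \in \Q$,
\[ q \leq h_E(X) \iff \forall n \geq 1,\ \exists k,\ \bigl( k \geq 2^{qn^d} \text{ and } \card{E_X(n)} \geq k \bigr). \]
The inequality $k \geq 2^{qn^d}$ is decidable, so the right-hand side is $\Pi^0_3$.
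\end{proof}

\section{Characterizing extender entropies}

Claim~\ref{clm:upper} gives one implication in both theorems. For the converse, fix $\alpha \in [0,+\infty) \cap \Pi_3$ throughout this section.

\subsection{Effective subshifts}

\begin{thmA}
Let $d \geq 1$. A real number is the extender entropy of an effective $\Z^d$ subshift if and only if it belongs to $[0,+\infty) \cap \Pi_3$.
\end{thmA}

We first find a language of growth rate $\alpha$, and then turn its words into extender sets.

\subsubsection{Preliminary: $\beta$-expansions}

Let $\beta \geq 1$ be real. The \emph{value} of a word $w = w_1 \cdots w_n$ of non-negative integers is $\val{w} = \sum_{i=1}^n w_i \beta^{-i}$. Let $B_\beta$ be the set of words all of whose factors have value less than $1$. This language is factorial, its letters are smaller than $\beta$, and $B_\beta \subseteq B_{\beta'}$ whenever $\beta \leq \beta'$.

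\begin{clm}[after \cite{Ren57}]\label{clm:renyi}
For all $n$, we have $\beta^n \leq \card{B_\beta(n)} \leq (n+1)\beta^n$.
\end{clm}

\begin{proof}[Proof: lower bound]
Given $t_0 \in [0,1)$, set $w_i = \lfloor \beta t_{i-1} \rfloor$ and $t_i = \beta t_{i-1} - w_i \in [0,1)$. Then $t_i = \val{w_{i+1} \cdots w_j} + \beta^{i-j} t_j$ for $i \leq j$. So $w = w_1 \cdots w_n$ belongs to $B_\beta$, and $0 \leq t_0 - \val{w} < \beta^{-n}$. Hence $[0,1)$ is covered by $\card{B_\beta(n)}$ intervals of length $\beta^{-n}$.
\end{proof}

\begin{proof}[Proof: upper bound]
Consider the words of $B_\beta(k)$ whose last letter is not $0$. Their values lie in $[\beta^{-k},1)$. Let $u$ and $w$ be two of them that first differ at index $i$, with $u_i < w_i$. Then $\val{w} - \val{u} \geq \beta^{-k}$. This is clear if $i = k$, and otherwise
\[ \val{w} - \val{u} \geq \beta^{-i}\bigl(1 - \val{u_{i+1} \cdots u_k}\bigr) + w_k \beta^{-k} \geq \beta^{-k}. \]
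So there are at most $\beta^k$ such words. Deleting trailing zeros from the words of $B_\beta(n)$ gives $\card{B_\beta(n)} \leq \sum_{k=0}^n \beta^k$.
\end{proof}

\subsubsection{Preliminary: a language of growth rate $\alpha$}

\begin{lem}\label{lem:language}
There is a factorial $\Sigma^0_2$ language $W$ over a finite alphabet $D$ such that $\card{W(n)} = 2^{\alpha n + o(n)}$.
\end{lem}

\begin{proof}
Choose a $\Sigma^0_2$ relation $P$ such that $q \leq \alpha \iff \forall m,\ P(q,m)$. Let $(q_i,m_i)_{i \in \N}$ be a computable enumeration of $\Q_{\geq 0} \times \N$. Set $D = \{0,\dots,\lfloor 2^\alpha \rfloor\}$ and
\begin{equation}\label{eq:W}
W = \bigl\{ w \in D^* \bigm| \text{for all } i \leq \card{w},\ P(q_i,m_i) \text{ holds or } w \in B_{2^{q_i}} \bigr\}.
\end{equation}
This language is factorial, since each $B_\beta$ is factorial and shorter words have fewer conditions to meet. The condition $w \in B_{2^{q_i}}$ consists of finitely many strict inequalities between computable reals, so it is $\Sigma^0_1$ in $(w,i)$. Hence $W$ is $\Sigma^0_2$.

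If $P(q_i,m_i)$ fails, then $q_i > \alpha$. Therefore $B_{2^\alpha} \subseteq W$. On the other hand, every rational $q > \alpha$ equals $q_i$ for some $i$ such that $P(q_i,m_i)$ fails, and then $W(n) \subseteq B_{2^q}$ for $n \geq i$. By Claim~\ref{clm:renyi}, $2^{\alpha n} \leq \card{W(n)} \leq (n+1)2^{qn}$ for all large $n$.
\end{proof}

\subsubsection{Construction: the $\Z^d$ subshift $X_\alpha$}

Choose a $\Pi^0_1$ relation $R$ such that $w \in W \iff \exists r,\ R(w,r)$. Let $(w^{(j)},r_j)_{j \in \N}$ be a computable enumeration of all pairs formed by a non-empty word over $D$ and a natural number. The set
\[ S = \{ j \in \N \mid R(w^{(j)},r_j) \} \]
is $\Pi^0_1$, and the non-empty words of $W$ are exactly the $w^{(j)}$ with $j \in S$.

Add a \emph{blank} symbol to form $\A = D \cup \{\blank\}$, and define a set $C \subseteq \A^\N$ by
\[ c^{(j)} = \blank^j \, w^{(j)} \, \blank^\infty, \qquad C = \{\blank^\infty\} \cup \{ c^{(j)} \mid j \in S \}. \]
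A sequence that starts with exactly $j$ blanks belongs to $C$ if and only if it equals $c^{(j)}$ and $j \in S$.

Finally, add a symbol $\ast$, the \emph{seed}. If a configuration $x$ has a seed at position $p$, the \emph{ray} of this seed is the sequence $x_{p+e_1}\, x_{p+2e_1}\, x_{p+3e_1} \cdots$.

\begin{defi}\label{def:shift}
$X_\alpha \subseteq (\A \cup \{\ast\})^{\Z^d}$ consists of all configurations without a seed, and of all configurations that have exactly one seed and whose ray belongs to $C$.
\end{defi}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.45]
\fill[black!12] (8,0) rectangle (12,4);
\fill[orange!35] (2,2) rectangle (16,3);
\draw[black!20] (0,-1) grid (16,5);
\draw[thick] (8,0) rectangle (12,4);
\node at (1.5,2.5) {$\ast$};
\foreach \i in {2,3,4,5,6,7,12,13,14,15} {\node at (\i+0.5,2.5) {\tiny $\blank$};}
\foreach \i/\dig in {8/1,9/0,10/0,11/1} {\node at (\i+0.5,2.5) {\small $\dig$};}
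\node at (16.9,2.5) {$\cdots$};
\draw[<->] (2.05,3.3) -- (7.95,3.3) node[midway,above] {\small $j$};
\node at (10,0.9) {$K_n$};
\end{tikzpicture}
\caption{A seed testing one row of a cube against the word $w^{(j)} = 1001$. Outside the seed and its ray, all symbols of $\A$ are allowed.}
\label{fig:seed}
\end{figure}

\begin{clm}\label{clm:machine}
There is a Turing machine $M$ which, on an infinite input $c \in \A^\N$, halts if and only if $c \notin C$. Consequently, $X_\alpha$ is an effective subshift.
\end{clm}

\begin{proof}
The machine counts the initial blanks of $c$, and so runs forever on $\blank^\infty$. If it finds exactly $j$ of them, it computes $w^{(j)}$. It then alternates between comparing one more letter of $c$ with $c^{(j)}$ and running one more step of an enumeration of $\N \setminus S$. It halts when it finds a mismatch or when $j$ is enumerated.

To define $X_\alpha$, forbid all pairs of seeds, and all words ${\ast}\,u$ in direction $e_1$ such that $u \in \A^*$ and $M$ halts without reading its input beyond the prefix $u$. This family is computably enumerable.
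\end{proof}

Let $F$ be the set of finite factors of the sequences of $C$. Since $W$ is factorial, every word of $F$ has the form $\blank^a\, w\, \blank^b$ with $w \in W$. Therefore
\begin{equation}\label{eq:F}
\card{F(n)} \leq (n+1) \sum_{k=0}^{n} \card{W(k)}.
\end{equation}

\begin{lem}\label{lem:count}
For all $n \geq 1$,
\[ \card{W(n)}^{n^{d-1}} \leq \card{E_{X_\alpha}(n)} \leq \bigl(\card{F(n)}+1\bigr)^{n^{d-1}} + n^d\, \card{F(n)}. \]
\end{lem}

\begin{proof}[Proof: lower bound]
Consider the patterns on $K_n$ whose rows all belong to $W(n)$. They have no seed, so they are admissible. We show that their extender sets are distinct.

Let $u$ and $v$ be two of them that differ on the row starting at position $p$. Choose $j \in S$ such that this row of $u$ is $w^{(j)}$. Let $y$ be the pattern on $\Z^d \setminus K_n$ with a seed at $p - (j+1)e_1$ and blanks everywhere else (Figure~\ref{fig:seed}). The ray of $y \sqcup u$ is $c^{(j)} \in C$. The ray of $y \sqcup v$ starts with exactly $j$ blanks but differs from $c^{(j)}$, so it is not in $C$. Thus $y$ extends $u$ and not $v$.
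\end{proof}

\begin{proof}[Proof: upper bound]
Let $u$ and $v$ be seedless patterns on $K_n$ such that, on each row, their words are either equal or both outside $F$. We show that they have the same extender set. Let $y$ be a pattern on $\Z^d \setminus K_n$. If $y$ has no seed, it extends both, and if it has several, it extends neither. If it has one seed, the ray either misses $K_n$ or meets it in one whole row. The rays of $y \sqcup u$ and $y \sqcup v$ are then equal or both outside $C$, so again $y$ extends both or neither. Hence seedless patterns have at most $(\card{F(n)}+1)^{n^{d-1}}$ extender sets.

Now let $u$ be an admissible pattern with a seed at $p \in K_n$, and let $z$ be the part of its ray inside $K_n$. The extender set of $u$ depends only on $p$ and $z$. The word $z$ is a prefix of a word of $F(n)$, and its length is determined by $p$. This leaves at most $n^d\,\card{F(n)}$ possibilities.
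\end{proof}

By Lemma~\ref{lem:language}, inequality~\eqref{eq:F} and $\alpha \geq 0$, we have $\card{F(n)} + 1 \leq 2^{\alpha n + o(n)}$. Lemma~\ref{lem:count} then gives $\card{E_{X_\alpha}(n)} = 2^{\alpha n^d + o(n^d)}$, that is, $h_E(X_\alpha) = \alpha$. This proves Theorem~A.

\subsection{Sofic subshifts}

\begin{thmB}
Let $d \geq 2$. A real number is the extender entropy of a sofic $\Z^d$ subshift if and only if it belongs to $[0,+\infty) \cap \Pi_3$.
\end{thmB}

The same subshift works, so only the following remains to be proved.

\begin{clm}\label{clm:sofic}
For $d \geq 2$, the subshift $X_\alpha$ is sofic.
\end{clm}

\begin{proof}
Take the machine $M$ of Claim~\ref{clm:machine} to be deterministic, with one bi-infinite tape that has an extra track for its work. It starts on the cell just left of its input, and never moves to the left of that cell. Let $\Gamma$ be the finite set of possible contents of a cell: a tape symbol, together with a state if the head is there. We regard $\A \cup \{\ast\}$ as a subset of $\Gamma$. A letter of $\A$ is an input cell with no head and an empty work track, and $\ast$ is the starting cell with the head in its initial state. One step of $M$ is given by a local rule $f \colon \Gamma^3 \to \Gamma$, and $f(a,b,c) = b$ for $a,b,c \in \A$.

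We add two layers to a configuration $x \in (\A \cup \{\ast\})^{\Z^d}$: a \emph{sign layer} $s$, with $s_p = (s^1_p,\dots,s^d_p) \in \{-,0,+\}^d$, and a \emph{computation layer} $t$, with $t_p \in \Gamma$. Let $Y$ be the SFT of the triples $(x,s,t)$ that satisfy the following rules at every position $p$:
\begin{enumerate}
\item for every $k$, the pair $(s^k_p, s^k_{p+e_k})$ is one of $(-,-)$, $(-,0)$, $(0,+)$, $(+,+)$, and $s^k_{p+e_l} = s^k_p$ for $l \neq k$;
\item $x_p = \ast$ if and only if $s_p = (0,\dots,0)$;
\item if $s^2_p = 0$, then $t_p = x_p$;
\item if $s^2_p \in \{0,+\}$, then $t_{p+e_2} = f(t_{p-e_1},t_p,t_{p+e_1})$;
\item $t_p$ does not carry a halting state.
\end{enumerate}
We check that the projection of $Y$ on its first layer is $X_\alpha$.

Let $(x,s,t) \in Y$. If $x$ has no seed, then $x \in X_\alpha$. Otherwise, translate a seed to the origin. Rules (1) and (2) force $s^k_p$ to be the sign of $p_k$ for all $p$ and $k$, so there is no other seed. By rules (3) and (4), for every $n \geq 0$, the line $ne_2 + \Z e_1$ of $t$ is the tape of $M$ after $n$ steps, the input being the ray of the seed. By rule (5), $M$ never halts. So the ray is in $C$ and $x \in X_\alpha$.

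Conversely, let $x \in X_\alpha$. If $x$ has no seed, take $t = x$ and $s_p = (-,\dots,-)$ for all $p$. Otherwise, translate its seed to the origin and let $s^k_p$ be the sign of $p_k$. Set $t_p = x_p$ when $p_2 \leq 0$, and fill the half-space $p_2 > 0$ by rule (4). Rules (1) to (4) hold by construction. The plane $\Z e_1 + \Z e_2$ contains the run of $M$ on a sequence of $C$, which does not halt, and the planes parallel to it contain no head. So rule (5) holds too.
\end{proof}

This completes the proof of Theorem~B.

\section{Further consequences of the construction}\label{sec:further}

\subsection{Computable subshifts}

A subshift $X$ is \emph{computable} when $\Lang(X)$ is decidable. Removing one quantifier throughout recovers another result of \cite{CPV24}.

\begin{cor}
The extender entropies of computable $\Z^d$ subshifts ($d \geq 1$), and those of computable sofic $\Z^d$ subshifts ($d \geq 2$), are exactly the numbers of $[0,+\infty) \cap \Pi_2$.
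\end{cor}

\begin{proof}
If $\Lang(X)$ is decidable, the relation $\card{E_X(n)} \geq k$ in the proof of Claim~\ref{clm:upper} is $\Sigma^0_1$, so $h_E(X) \in \Pi_2$. Conversely, if $\alpha \in \Pi_2$, we can take $P$ to be $\Sigma^0_1$. Then $W$ is $\Sigma^0_1$, so we can take $R$, and hence $S$, to be decidable. The prefixes of length $n$ of the sequences of $C$ can then be computed: they are $\blank^n$ and the prefixes of the $c^{(j)}$ with $j \in S$ and $j < n$. A finite pattern is admissible if and only if it has no seed, or has exactly one seed and agrees along its ray with a long enough such prefix. So $X_\alpha$ is computable.
\end{proof}

\subsection{A remark on extender entropy dimensions}

The \emph{extender entropy dimension} of $X$ is the limit of $\log\log\card{E_X(n)} / \log n$, when it exists. In \cite{CPV24}, its possible values for effective and multidimensional sofic subshifts are stated to be $[0,d] \cap \Delta_3$, where $\alpha \in \Delta_3$ means that both $\alpha$ and $-\alpha$ are $\Pi_3$. Since $\Delta_3 \subsetneq \Pi_3$ \cite{ZW01}, the next corollary shows that this class is too small. It does not conflict with the statements of \cite{CPV24} on upper and lower limits.

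\begin{cor}
For $d \geq 1$ and $\alpha \in (0,1] \cap \Pi_3$, there is an effective $\Z^d$ subshift, sofic if $d \geq 2$, whose extender entropy dimension exists and equals $d-1+\alpha$.
\end{cor}

\begin{proof}
For $q \geq 0$, let $B'_q$ be the set of binary words in which every factor of length $m \geq 1$ has fewer than $m^q+1$ ones. This language is factorial and increases with $q$, membership is $\Sigma^0_1$ for rational $q$, and $\card{B'_q(n)} \leq (n+1)^{n^q+1}$. Since $(a+m)^\alpha - a^\alpha \leq m^\alpha$, the language $B'_\alpha$ contains every word whose ones all lie at indices $k$ with $\lfloor k^\alpha \rfloor > \lfloor (k-1)^\alpha \rfloor$. So $\card{B'_\alpha(n)} \geq 2^{\lfloor n^\alpha \rfloor}$.

In \eqref{eq:W}, take $D = \{0,1\}$ and replace $B_{2^{q_i}}$ by $B'_{q_i}$. The proof of Lemma~\ref{lem:language} now yields a factorial $\Sigma^0_2$ language $W$ with $\log \card{W(n)} = n^{\alpha+o(1)}$. Let $X$ be the subshift that Definition~\ref{def:shift} associates with it. Claims~\ref{clm:machine} and~\ref{clm:sofic}, inequality~\eqref{eq:F} and Lemma~\ref{lem:count} do not use the growth rate of $W$. They show that $X$ is effective, that it is sofic for $d \geq 2$, and that $\log \card{E_X(n)} = n^{d-1+\alpha+o(1)}$.
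\end{proof}

\end{document}
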